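# Asymmetric modes and global parity selection in lossy lattices with dual local gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear lossy lattice of any dimension containing two identical "hot spots" (HSs), i.e., sites with linear gain, Kerr nonlinearity and cubic loss. All stationary modes, including asymmetric ones, are obtained in an explicit parametric form, and their stability problem is reduced exactly to a 4×4 determinant. Stable asymmetric modes are proved to exist for every distance between the HSs. At large gain we determine the asymptotic dynamics completely. Every input converges to a stationary state, there are exactly four nonzero modes, and one of them attracts an open dense set of inputs. Under self-defocusing, this mode is symmetric if the distance between the HSs is odd and antisymmetric if it is even. As a consequence, a high-amplitude symmetric branch previously reported as stable is shown to be weakly unstable.

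## I. Introduction

A bright dissipative soliton needs gain to offset its losses, yet it can be stable only on a background that is not amplified. The two requirements are reconciled by confining the gain to "hot spots" (HSs) in a lossy medium [1,2]. The simplest discrete setting is a linear waveguide array in which only the pumped cores are nonlinear [3].

The array with two identical HSs was introduced by Chow, Ding, Malomed and Tang [4]. They reduced the symmetric modes of the one-dimensional (1D) lattice to transcendental equations and examined their stability numerically. They left open the analysis of antisymmetric modes, the search for asymmetric ones, and the two-dimensional extension. Ding, Tang, Chow and Malomed [5] then found symmetric and antisymmetric modes in two dimensions, by numerical methods and lattice truncations, and again posed the existence of asymmetric modes as an open problem. To our knowledge, neither this problem nor a rigorous stability theory for the model has been settled since.

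Related systems offer some guidance. Asymmetric modes are known exactly in the conservative lattice with two nonlinear sites [6], and numerically in continuous gain landscapes [7]. They also occur for two directly coupled Stuart–Landau oscillators [8,9], whose locking equations resemble our reduced system at a fixed propagation constant. In-phase and anti-phase locking of separated gain regions has been studied for polariton condensates [10] and, by phase reduction, for active waveguide chains [11]. For discrete Ginzburg–Landau equations, general theorems give the existence of attractors [12], but do not identify the states that form them.

Here we address the three problems of Ref. [4] together, on the infinite lattice in any dimension, and go on to the global dynamics. Section II constructs all stationary modes (Theorem 1). Section III gives stability criteria for the symmetric and antisymmetric ones (Theorem 2) and proves the existence of stable asymmetric ones (Theorem 3). Section IV determines the fate of every input at large gain (Theorem 4), and Sec. V concludes.

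## II. The model and analytical results

### A. Formulation of the model

The field $u(z)\in\ell^2(\mathbb Z^d)$, with HSs at sites $a\ne b$, obeys

$$
\frac{du_m}{dz}=i[(A-d)u]_m-\gamma u_m+\left[\Gamma_1+i\Gamma_2+(iB-E)|u_m|^2\right](\delta_{m,a}+\delta_{m,b})u_m, \tag{1}
$$

where $(Au)_m=\frac12\sum_{|n-m|_1=1}u_n$, so that $\|A\|=d$. For $d=1$ this is the model of Ref. [4]. We assume background loss $\gamma>0$, cubic loss $E>0$, a Kerr coefficient $B\neq0$, and real $\Gamma_2$. The distance between the HSs is $L=|a-b|_1$. We write

$$
g=\Gamma_1-\gamma,\quad \beta=B/E,\quad \Omega=\beta g+\Gamma_2,\quad \mu=B+iE,\quad V=\Gamma_2-i\Gamma_1 . \tag{2}
$$

The power balance

$$
\frac12\frac{d}{dz}\|u\|^2=-\gamma\|u\|^2+\sum_{j=a,b}\left(\Gamma_1-E|u_j|^2\right)|u_j|^2 \tag{3}
$$

shows that all solutions exist and are bounded for $z\ge0$, and that nonzero stationary modes require $g>0$.

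A *mode* is a solution $u=Ue^{ikz}$ with real $k$ and $U\in\ell^2$. Modes differing by a constant phase are identified. With $\omega=k+d-i\gamma$, a mode satisfies $(\omega-A)U=P(V+\mu|U|^2)U$, where $P$ projects onto the HSs.

### B. Reduction to the hot spots

Let $A_0$ be the restriction of $A$ to the passive sites $m\neq a,b$. Let $J_j$ be the passive part of the $j$th column of $A$, so that $1/4\le\|J_j\|^2\le d/2$ for $j=a,b$. The entry $A_{ab}$ is $1/2$ for $L=1$ and zero otherwise. For $\omega\notin[-d,d]$, define

$$
\Sigma=\langle J_a,(\omega-A_0)^{-1}J_a\rangle,\qquad C=A_{ab}+\langle J_a,(\omega-A_0)^{-1}J_b\rangle,\qquad D=\omega-\Sigma . \tag{4}
$$

The inversion $m\mapsto a+b-m$ shows that these functions are unchanged under $a\leftrightarrow b$. The passive part of a mode is $(\omega-A_0)^{-1}(U_aJ_a+U_bJ_b)$, and the remaining equations are

$$
(D-V-\mu|U_a|^2)U_a=CU_b,\qquad (D-V-\mu|U_b|^2)U_b=CU_a . \tag{5}
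$$

Uniformly in $a$ and $b$,

$$
|\Sigma|,\ |C-A_{ab}|\le \frac{d}{2\,\mathrm{dist}(\omega,[-d,d])}. \tag{6}
$$

The Neumann series of the resolvent counts lattice paths. If $n_L\ge1$ is the number of shortest paths from $a$ to $b$, then

$$
C=n_L2^{-L}\omega^{1-L}\,[1+O(1/\omega)],\qquad |\omega|\to\infty. \tag{7}
$$

The matrix $M(\omega)=\begin{pmatrix}D&-C\\-C&D\end{pmatrix}$ is the inverse of the restriction of the lattice Green's function $(\omega-A)^{-1}$ to the HSs. In 1D, that function is $e^{-\lambda|m-n|}/\sinh\lambda$, where $\omega=\cosh\lambda$ and $\mathrm{Re}\,\lambda>0$. Hence

$$
D=\frac{\sinh\lambda}{1-e^{-2L\lambda}},\qquad \frac1C=\frac{2\sinh L\lambda}{\sinh\lambda}=2^L\prod_{n=1}^{L-1}\left(\omega-\cos\frac{n\pi}{L}\right). \tag{8}
$$

### C. Symmetric, antisymmetric and asymmetric modes

Let $I=(|U_a|^2+|U_b|^2)/2$. When $C\ne0$, which always holds in 1D, define real $p,q$ by $\mu/C=p+iq$.

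**Theorem 1.** *Fix $k$ with $C\neq0$. The nonzero modes are exactly the following.*

*(i) Modes of parity $\sigma=\pm1$, with $U_a=\sqrt I$, $U_b=\sigma\sqrt I$, and*

$$
I=\frac{\mathrm{Re}(D-\sigma C)-\Gamma_2}{B}>0,\qquad \Gamma_1=EI-\mathrm{Im}(D-\sigma C). \tag{9}
$$

*(ii) One asymmetric mode for each real $s\ne0$, with $U_a=\sqrt{I(1-\tanh s)}$, $U_b=U_ae^{s+i\theta}$, and*

$$
\begin{gathered}
I=\frac{\cosh s}{|p+iq\tanh s|},\qquad \theta=\arg(p+iq\tanh s),\\
\Gamma_2-i\Gamma_1=D-\mu I-C\cosh(s+i\theta).
\end{gathered} \tag{10}
$$

*If $C=0$, each of $U_a,U_b$ either vanishes or satisfies $\mu|U_j|^2=D-V$ with an arbitrary phase.*

*Proof.* The case $C=0$ is immediate from (5). If $C\ne0$, neither amplitude of a nonzero mode vanishes, so we may set $U_b/U_a=e^{s+i\theta}$. Then $|U_b|^2-|U_a|^2=2I\tanh s$. Divide Eqs. (5) by $U_a$ and $U_b$, and take the half-difference and half-sum. This gives the equivalent system

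$$
\mu I\tanh s=C\sinh(s+i\theta),\qquad D-V-\mu I=C\cosh(s+i\theta). \tag{11}
$$

For $s=0$, the first equation forces $e^{i\theta}=\sigma=\pm1$, and the second is (9). For $s\neq0$, the real and imaginary parts of the first equation, divided by $C$, read

$$
\cos\theta=\frac{Ip}{\cosh s},\qquad \sin\theta=\frac{Iq\tanh s}{\cosh s}.
$$

Since $p+iq\ne0$, these determine $I$ and $\theta$ uniquely, as in (10). The second equation then gives $V$. ∎

Thus the pair $(k,s)$ parametrizes the asymmetric modes together with the values $(\Gamma_1,\Gamma_2)$ that support them. For $p\ne0$ and $s\to0$, they merge with a mode of parity $\sigma$ at $\sigma Ip=1$. For $d=1$ and $\sigma=1$, Eq. (9) solves both reduced systems of Ref. [4], with $k$ as the parameter.

## III. The linear-stability analysis

### A. The characteristic function

We call a mode *stable* if all nearby solutions stay close to the circle $\{e^{i\alpha}U\}$ in $\ell^2$ and converge to it. We call it *unstable* if some arbitrarily close solutions leave a fixed neighborhood of that circle.

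Replace a small perturbation and its complex conjugate by $f^\pm e^{\rho z}$. The linearized equations are

$$
\begin{aligned}
(\omega-i\rho-A)f^+&=P\left[(V+2\mu|U|^2)f^++\mu U^2f^-\right],\\
(\bar\omega+i\rho-A)f^-&=P\left[(\bar V+2\bar\mu|U|^2)f^-+\bar\mu\bar U^2f^+\right].
\end{aligned} \tag{12}
$$

We use two standard facts.

1. Fixing the phase by $u_a>0$ turns a mode with $U_a\ne0$ into an equilibrium of a smooth differential equation in Hilbert space, and removes one zero eigenvalue. The mode is therefore stable if $\rho=0$ is algebraically simple and the rest of the spectrum lies in $\mathrm{Re}\,\rho\le-\nu<0$. It is unstable if some eigenvalue has $\mathrm{Re}\,\rho>0$ [13, Sec. 5.1].
2. If one diagonal block of an analytic operator matrix is invertible, the whole matrix is invertible exactly when the Schur complement is. If the complement is a finite matrix, algebraic multiplicities equal the orders of the zeros of its determinant [14].

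The passive block of (12) is invertible outside the two segments $\mathrm{Re}\,\rho=-\gamma$, $|\mathrm{Im}\,\rho\pm(k+d)|\le d$. Away from them, the spectrum of any mode consists of the zeros of

$$
F(\rho)=\det\begin{pmatrix}M(\omega-i\rho)-V-2\mu|\hat U|^2&-\mu\hat U^2\\ -\bar\mu\,\overline{\hat U}{}^{\,2}&M(\bar\omega+i\rho)-\bar V-2\bar\mu|\hat U|^2\end{pmatrix}, \tag{13}
$$

where $\hat U=\mathrm{diag}(U_a,U_b)$.

### B. Symmetric and antisymmetric modes

**Theorem 2.** *(a) For any parameters, a mode of parity $\sigma$ with $\sigma Ip>1$ is unstable.*

*(b) Fix $d,\gamma,\Gamma_2,B,E$. For all $g$ above a threshold independent of $a$ and $b$, there is exactly one mode of each parity. It has $EI=g+O(1)$ and $k=\beta g+O(1)$. Apart from the phase eigenvalue, its spectrum in $\mathrm{Re}\,\rho\ge-\gamma/2$ contains at most the real eigenvalue*

$$
\rho_\sigma=\frac2E\left[\sigma\,\mathrm{Re}(\bar\mu C)-\frac{|C|^2}{I}\right][1+O(1/g)]. \tag{14}
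$$

*In particular, this mode is stable if $C\ne0$ and $\sigma Ip<1$.*

*Proof.* The vectors $(1,\tau)$, $\tau=\pm1$, diagonalize $M$, with eigenvalues $D_\tau=D-\tau C$. Using $V+\mu I=D_\sigma(\omega)$, we obtain $F=F_+F_-$, where

$$
\begin{gathered}
F_\tau=\alpha_\tau\alpha_\tau^*-I(\bar\mu\alpha_\tau+\mu\alpha_\tau^*),\\
\alpha_\tau(\rho)=D_\tau(\omega-i\rho)-D_\sigma(\omega),\qquad \alpha_\tau^*(\rho)=\overline{\alpha_\tau(\bar\rho)}.
\end{gathered} \tag{15}
$$

Both factors are real for real $\rho$. We have $F_\sigma(0)=0$. Since $\alpha_{-\sigma}(0)=2\sigma C$,

$$
F_{-\sigma}(0)=4\left[|C|^2-\sigma I\,\mathrm{Re}(\bar\mu C)\right]=4|C|^2(1-\sigma Ip).
$$

By (6), $\alpha_\tau=-i\rho+\chi_\tau$, with $\chi_\tau$ uniformly bounded in $\mathrm{Re}\,\rho\ge-\gamma/2$. Hence $F_{-\sigma}\to+\infty$ as $\rho\to+\infty$, and (a) follows from the intermediate value theorem.

For (b), put $\Sigma_\sigma=\Sigma+\sigma C$. The mode equations become

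$$
EI=g-\mathrm{Im}\,\Sigma_\sigma,\qquad k+d=\Omega+\mathrm{Re}\,\Sigma_\sigma-\beta\,\mathrm{Im}\,\Sigma_\sigma .
$$

The right side of the second equation maps all real $k$ into an interval $\Omega+O(1)$. On the corresponding range of $k$, $d\Sigma_\sigma/d\omega=O(g^{-2})$. The contraction principle gives exactly one solution.

In the half-plane $\mathrm{Re}\,\rho\ge-\gamma/2$, Eq. (15) gives

$$
F_\tau=\rho(\rho+2EI)+O(|\rho|+g).
$$

There $|\rho+2EI|$ is bounded below by a constant times $|\rho|+g$. All zeros in the half-plane thus lie in a fixed disk $|\rho|<R$, and we take $R>|\beta|+1$.

On $|\rho|\le2R$, the function $F_\tau$ is analytic, and (6) gives $\chi_\tau=(\sigma-\tau)A_{ab}+O(1/g)$. Therefore

$$
F_\tau/(2EI)=\rho-\beta(\sigma-\tau)A_{ab}+O(1/g).
$$

By Rouché's theorem, each factor has exactly one zero in $|\rho|<R$, which is real by conjugation symmetry. For $\tau=\sigma$ it is the phase eigenvalue. For $\tau=-\sigma$, Cauchy's estimate gives $dF_\tau/d\rho=2EI[1+O(1/g)]$ on $|\rho|\le R$. The mean value theorem and the value of $F_{-\sigma}(0)$ then give (14). ∎

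**An application.** The main example of Ref. [4] has $d=1$, $L=10$, $B=-1$, $E=0.16$, $\Gamma_2=0.8$ and $\gamma=0.5$. Its high-amplitude symmetric branch was reported to be stable for all $\Gamma_1\ge0.9508$. In fact, *every symmetric mode with $k\le-4$ is unstable.*

To see this, put $\xi=-k-1\ge3$ and $c_n=\cos(n\pi/10)$. By (8),

$$
\mu/C=2^{10}(1-0.16i)\prod_{n=1}^9(\xi+c_n+i/2).
$$

Pairing $c_n$ with $-c_n$ shows that the argument of the product lies between $0$ and $4.5\,\xi/(\xi^2-1)\le1.6875$. Since $0.15<\arctan0.16<0.16$, the argument of $\mu/C$ lies in $(-0.16,1.54)$. Its modulus exceeds $2^{19}$, so $p>0.03\cdot2^{19}$. Equations (6) and (9) give $I>1$, and Theorem 2(a) applies.

By (9), this part of the branch runs from $\Gamma_1\approx1.11$ to infinity. It includes the mode at $\Gamma_1=1.5627$ displayed as stable in Fig. 3 of Ref. [4]. The leading term of (14) is about $10^{-9}$ there, which would make the instability very hard to detect numerically.

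### C. Stable asymmetric modes

We first construct modes concentrated at one HS.

**Lemma.** *Let either $g\to\infty$, or $E\to0$ with $g>0$, the other parameters in (1) being fixed. In both cases $|\Omega|\to\infty$, and eventually there is a mode with $U_a>0$ and*

$$
U_b/U_a=O(1/|\Omega|),\qquad EU_a^2=g+O(1/|\Omega|),\qquad k/\Omega\to1, \tag{16}
$$

*uniformly in $a$ and $b$.*

*Proof.* Given a complex $\epsilon$, define real $I_a$ and $k$ by $\omega-V-\mu I_a=\epsilon$. Explicitly, $EI_a=g-\mathrm{Im}\,\epsilon$ and $k+d=\Gamma_2+BI_a+\mathrm{Re}\,\epsilon$. With $U_a=\sqrt{I_a}$ and $U_b=tU_a$, Eqs. (5) become

$$
\epsilon=\Sigma+Ct,\qquad t=\frac{C}{\mu I_a(1-|t|^2)+\epsilon-\Sigma}. \tag{17}
$$

On the set $|\epsilon|,|t|\le4d/|\Omega|$, the ratios $k/\Omega$ and $BI_a/\Omega$ tend uniformly to 1. By (6), eventually $|\Sigma|\le d/|\Omega|$ and $|C|\le3/4$. The right sides of (17) then map this set continuously into itself, and Brouwer's theorem gives a solution. ∎

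The stability of this *one-peak mode* is decided by a linear lattice from which site $a$ has been removed. Let $A'$ be the restriction of $A$ to $\mathbb Z^d\setminus\{a\}$, let $P_b$ project onto site $b$, and set

$$
T=A'+VP_b,\qquad \Lambda=\sup\mathrm{Re}\,\mathrm{spec}(iT-\gamma).
$$

**Theorem 3.** *Fix all parameters except $E$, with $g>0$. For sufficiently small $E$, the mode (16) is stable if $\Lambda<0$ and unstable if $\Lambda>0$. For every $d$, $a$ and $b$, one has $\Lambda<0$ in the nonempty gain window*

$$
0<\Gamma_1-\gamma<\frac{\gamma}{4(|V|+2d)^2}. \tag{18}
$$

*Proof.* Split (12) into site $a$ and the rest of the lattice. The block at $a$ is

$$
\mathsf H=\begin{pmatrix}\epsilon-i\rho-\mu I_a&-\mu I_a\\-\bar\mu I_a&\bar\epsilon+i\rho-\bar\mu I_a\end{pmatrix}. \tag{19}
$$

Since $\mu|U_b|^2=O(1/|\Omega|)$, the other diagonal block is

$$
\mathsf Q=\mathrm{diag}(\omega-i\rho-T,\ \bar\omega+i\rho-\bar T)+O(1/|\Omega|).
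$$

The blocks are coupled by $-\mathsf J$ and $-\mathsf J^*$, where $\mathsf J=\mathrm{diag}(J,J)$ and $J$ is the $a$th column of $A$.

*The case $\Lambda<0$.* Choose $0<\nu<\min(g,-\Lambda)$. Then $\mathsf Q^{-1}$ is uniformly bounded in $\mathrm{Re}\,\rho\ge-\nu$. With $\mathsf X=\mathrm{diag}(\epsilon,\bar\epsilon)-\mathsf J^*\mathsf Q^{-1}\mathsf J$, the Schur complement has determinant

$$
\rho(\rho+2EI_a)+O\!\left((|\rho|+|\Omega|)\|\mathsf X\|+\|\mathsf X\|^2\right). \tag{20}
$$

For $|\rho|\ge|\Omega|/2$, we have $\mathsf X=O(1)$, so the error term is $O(|\rho|)$.

For $|\rho|\le|\Omega|/2$, the Neumann series gives $\mathsf Q^{-1}=(k+d)^{-1}+O((1+|\rho|)/\Omega^2)$. The stationary equation gives

$$
\epsilon=\langle J,(\omega-T-\mu|U_b|^2P_b)^{-1}J\rangle=\frac{\|J\|^2}{k+d}+O(\Omega^{-2}).
$$

The leading terms in $\mathsf X$ cancel, and the error in (20) is $O((1+|\rho|)/|\Omega|)$.

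On the line $\mathrm{Re}\,\rho=-\nu$ and on large semicircles, the first term of (20) is bounded below by a constant times $(1+|\rho|)^2$. Rouché's theorem leaves exactly one zero in the half-plane. This must be the phase eigenvalue, so the mode is stable.

*The case $\Lambda>0$.* The operator $iT$ is a rank-one perturbation of a bounded skew-adjoint one. The spectrum of $iT-\gamma$ to the right of $\mathrm{Re}\,\rho=-\gamma$ therefore consists of isolated eigenvalues. Choose one, $\rho_0$, with positive real part, and a small closed disk around it in the right half-plane containing no other spectrum.

Put $\rho=\hat\rho-i(k+d)$, with $\hat\rho$ in this disk. Then $\det\mathsf H=\rho^2[1+o(1)]$, so $\mathsf H^{-1}=O(1/|\Omega|)$. The $f^-$ block of $\mathsf Q$ is $2(k+d)+O(1)$. Eliminating both blocks leaves the analytic operator function

$$
-i[\hat\rho-(iT-\gamma)]+O(1/|\Omega|).
$$

Its inverse is uniformly bounded on the boundary circle. If it were invertible throughout the disk along a sequence $E\to0$, the maximum principle would bound the inverse at $\rho_0$ too. In the limit, $\rho_0-(iT-\gamma)$ would be invertible, a contradiction. Hence the mode has an unstable eigenvalue.

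*The window (18).* Let $Tf=\zeta f$ with $\|f\|=1$. Then $\mathrm{Re}(i\zeta-\gamma)=\Gamma_1|f_b|^2-\gamma$. The passive part $f_0$ satisfies $(\zeta-A_0)f_0=f_bJ_b$, and $|\zeta|\le|V|+d$. Thus $|f_b|\le2(|V|+2d)\|f_0\|$, which gives

$$
|f_b|^{-2}\ge1+\frac{1}{4(|V|+2d)^2}
$$

whenever $f_b\ne0$. Under (18), all the growth rates are therefore bounded above by a negative number. ∎

Theorems 1 and 3 answer the question of Refs. [4,5]: asymmetric modes exist, and can be stable, for every placement of the HSs.

## IV. Attractors at large gain

### A. The selection rule

**Theorem 4.** *Fix $d,\gamma,\Gamma_2,B,E$.*

*(a) There is $g_0$, independent of $a$ and $b$, with the following property. If $g\ge g_0$, then for every input $u(0)\in\ell^2$ there is a mode $U$, possibly zero, such that $\min_\alpha\|u(z)-e^{i\alpha}U\|\to0$ as $z\to\infty$.*

*(b) For each $a,b$ there is $g_1$ such that, for $g\ge g_1$, there are exactly four nonzero modes: one symmetric, one antisymmetric, and two mirror-image one-peak modes. The mode of parity*

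$$
\sigma_*=-(\mathrm{sgn}\,B)^L
$$

*is stable and attracts an open dense set of inputs. The other three modes and zero are unstable. The critical eigenvalues are*

$$
\rho_\sigma=\sigma\,n_L\,\beta\,(2\beta g)^{1-L}\,[1+O(1/g)]. \tag{21}
$$

Part (a) excludes persistent breathers and chaos at large gain, however weakly the HSs interact. This cannot be read off a phase equation truncated at a fixed order in $1/g$, because the locking rate (21) is of order $g^{1-L}$. We use instead an invariant cone, of the kind familiar from the theory of inertial manifolds [15].

In Secs. IV B–D, $g$ is large, and all constants $K$ and $O(\cdot)$ terms depend only on $d,\gamma,\Gamma_2,B,E$. A prime denotes $d/dz$, understood as the right derivative for norms and maxima.

### B. Trapping regions

Set $u=\sqrt{g/E}\,e^{-idz}v$, and let $w$ be the passive part of $v$. For $j=a,b$,

$$
\begin{aligned}
v_j'&=\left[g+i\Gamma_2+(i\beta-1)g|v_j|^2\right]v_j+i(Av)_j,\\
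w'&=(iA_0-\gamma)w+i(v_aJ_a+v_bJ_b).
\end{aligned} \tag{22}
$$

Let $v_\infty=\limsup\max(|v_a|,|v_b|)$, which is finite by (3). The second equation gives $\limsup\|w\|\le Kv_\infty$. The first then gives $gv_\infty(v_\infty^2-1)\le Kv_\infty$, so $v_\infty\le2$. Hence, for some constant $K_1$ and all large $z$,

$$
\left|\,|v_j|'-g|v_j|(1-|v_j|^2)\right|\le|(Av)_j|<K_1 .
$$

It follows that $|v_j|$ increases when $2K_1/g\le|v_j|\le1-K_1/g$, and decreases when $|v_j|\ge1+K_1/g$. For all large $z$, each HS is therefore either permanently *on*, with $\big||v_j|-1\big|\le K_1/g$, or permanently *off*, with $|v_j|\le2K_1/g$.

Let $S$ be the set of HSs that are on. By inversion symmetry, we may assume $a\in S$ unless $S$ is empty. For $j\in S$, introduce the usual isochron phase [16] by $v_j=e^{(1-i\beta)r_j+i\psi_j}$. With $h_j=i(Av)_j/v_j$ and $\ell_j=\mathrm{Im}\,h_j+\beta\,\mathrm{Re}\,h_j$, both of which are $O(1)$, we have

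$$
r_j'=g(1-e^{2r_j})+\mathrm{Re}\,h_j,\qquad \psi_j'=\Omega+\ell_j . \tag{23}
$$

If $S$ is empty, put $\psi_a=\Omega z$ and $\ell_a=0$. Remove the common phase by setting $\tilde v=e^{-i\psi_a}v$, and define

$$
\theta_j=\psi_j-\psi_a\ \ (j\in S),\qquad x_j=\tilde v_j\ \ (j\notin S),\qquad \eta=\tilde w-\frac1\Omega\sum_{j\in S}e^{i\theta_j}J_j .
$$

The shift in $\eta$ subtracts the leading response of the passive lattice. Substitution into (22) gives

$$
\begin{aligned}
\eta'={}&(iA_0-\gamma-i\Omega-i\ell_a)\eta+i\sum_{j\notin S}x_jJ_j\\
&+\sum_{j\in S}e^{i\theta_j}\left[i\left(e^{(1-i\beta)r_j}-1\right)+\frac{iA_0-\gamma-i\ell_j}{\Omega}\right]J_j,
\end{aligned} \tag{24}
$$

$$
x_j'=\left[g-i\beta g-i\ell_a+(i\beta-1)g|x_j|^2\right]x_j+i(A\tilde v)_j . \tag{25}
$$

The forcing terms in (24) are $O(1/g)$, so eventually $\|\eta\|=O(1/g)$.

Every solution thus enters, and remains in the interior of, a region

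$$
\mathcal R_S=\{\,|r|,\ |x|,\ \|\eta\|\le K_2/g\,\}
$$

for a suitable constant $K_2$. Its coordinates are $y=(r,x,\eta,\theta)$. The variable $\theta=\theta_b\in\mathbb R$ is present only if $|S|=2$, and $x$ only if $|S|\le1$. The system for $y$ is autonomous, and its equilibria are modes. The region is convex, and on it $h_j$ and $\ell_j$ have bounded first derivatives.

If $|S|=2$, then at $r=0$ and $\tilde w=0$ we have $h_a=iA_{ab}e^{i\theta}$ and $h_b=iA_{ab}e^{-i\theta}$. Hence

$$
\theta'=\ell_b-\ell_a=\kappa\sin\theta+G(y),\qquad \kappa=2\beta A_{ab}. \tag{26}
$$

On $\mathcal R_S$, both $G$ and $\partial_\theta G$ are $O(1/g)$, and the other first derivatives of $G$ are $O(1)$.

### C. An invariant cone

Let $\delta y$ be the difference of two distinct trajectories that remain in $\mathcal R_S$. Omitting any absent variables, Eqs. (23)–(26) yield

$$
\begin{aligned}
|\delta r|'&\le-g|\delta r|+K(|\delta x|+|\delta\theta|+\|\delta\eta\|),\\
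\|\delta\eta\|'&\le-\gamma\|\delta\eta\|+K(|\delta r|+|\delta x|)+Kg^{-1}(|\delta\theta|+\|\delta\eta\|),\\
|\delta x|'&\ge(g-K)|\delta x|-K(|\delta r|+\|\delta\eta\|),\\
|\delta\theta'-\kappa\,\delta(\sin\theta)|&\le K(|\delta r|+\|\delta\eta\|+g^{-1}|\delta\theta|).
\end{aligned} \tag{27}
$$

The skew-adjoint terms, including the large frequency $\Omega$, do not contribute to these norm derivatives. The terms $\eta\,\delta\ell_a$ and $x\,\delta\ell_a$ carry a factor $O(1/g)$. The same bounds hold for solutions of the variational equation along a trajectory, with $\delta(\sin\theta)$ replaced by $\cos\theta\,\delta\theta$.

Define

$$
N=\max\left(g^{3/4}|\delta r|,\ g^{1/2}\|\delta\eta\|\right),\qquad
X=\begin{cases}g^{3/4}|\delta x|,&|S|\le1,\\ |\delta\theta|,&|S|=2.\end{cases}
$$

Suppose $N\ge X$. If the first entry attains the maximum in $N$, its derivative is at most $(-g+Kg^{3/4})N$. If the second does, its derivative is at most $(-\gamma+Kg^{-1/4})N$. Thus

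$$
N'\le-\tfrac12\gamma N\qquad\text{whenever }N\ge X. \tag{28}
$$

Whenever $X\ge N$, the last two lines of (27) give

$$
X'\ge\tfrac12gX\quad(|S|\le1),\qquad |\delta\theta'-\kappa\,\delta(\sin\theta)|\le Kg^{-1/2}X\quad(|S|=2). \tag{29}
$$

Now suppose that $X'\ge-\gamma X/4$ whenever $X\ge N$. Distinct trajectories never meet, so $X=N$ implies $X>0$. At such a point, (28) gives $(X-N)'>0$. We obtain the following alternative.

**Cone alternative.** *Once $X\ge N$, this inequality persists. If it never holds, then $\delta y$ decays exponentially.*

### D. Convergence of all solutions

**At most one HS is on.** By (29), a difference in the cone $X\ge N$ grows exponentially, which is impossible in $\mathcal R_S$. Any two trajectories remaining in $\mathcal R_S$ therefore satisfy $X<N$ at all times and approach each other. The zero solution lies in $\mathcal R_\emptyset$, and the mode (16) lies in $\mathcal R_{\{a\}}$. So each of these regions contains exactly one mode, and all trajectories remaining in it converge to that mode.

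**Both HSs are on, and $L\ge2$.** Here $\kappa=0$, and (29) gives $X'\ge-Kg^{-1/2}X$ in the cone. The alternative thus applies.

By Theorem 2(b), there is an equilibrium with $\theta=n\pi$ for every integer $n$. Any two points of $\mathcal R_S$ have $N<1$. If a trajectory starts with $|\theta-n\pi|\ge1$, its difference from that equilibrium starts in the cone and stays there. It can never reach $\theta=n\pi$, since the difference would then vanish. Choosing one such $n$ on each side shows that $\theta$ is bounded.

Next apply the alternative to $y'$, which solves the variational equation. Unless the trajectory is an equilibrium, $y'$ never vanishes, and there are two possibilities:

- The derivative $y'$ decays exponentially.
- The derivative $y'$ eventually stays in the cone. Then $\theta'\ne0$ and $\|y'\|\le K|\theta'|$, so $\theta$ is eventually monotone as well as bounded.

In both cases $\|y'\|$ is integrable. Hence $y$ converges, and its limit is an equilibrium.

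**Both HSs are on, and $L=1$.** Now $\theta'=\beta\sin\theta+O(1/g)$. Outside $O(1/g)$ neighborhoods of the multiples of $\pi$, the phase moves monotonically toward an attracting multiple, whose neighborhood it cannot leave. Thus eventually $|\theta-n\pi|\le K/g$ for one fixed $n$. Compare the trajectory with the equilibrium at $\theta=n\pi$.

- If $(-1)^n\beta>0$, then (29) gives $X'\ge|\beta|X/2$ in the cone. Boundedness excludes this, so the difference decays.
- If $(-1)^n\beta<0$, then $X'\le-|\beta|X/2$ in the cone. Together with (28), this makes $\max(X,N)$ decay exponentially.

This proves Theorem 4(a). ∎

### E. The number of modes and the generic attractor

Fix $a$ and $b$. A mode with both HSs on has $k=\beta g+O(1)$ by (23), and also $I=g/E+O(1)$ and $s=O(1/g)$. By (7), $C\ne0$ and

$$
p=\frac{2^LB}{n_L}(\beta g)^{L-1}[1+O(1/g)],
$$

so $I|p|\to\infty$. Asymmetric modes require $I|p|\le\cosh s$, by (10). For large $g$, the only modes with both HSs on are therefore the two modes of Theorem 2(b). Together with the two one-peak modes, they make four.

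Substituting (7) into (14) gives (21), whose sign is $\sigma(\mathrm{sgn}\,B)^L$. The mode of parity $\sigma_*$ is thus stable, and its basin is open.

The mode of opposite parity is, after fixing the phase, a hyperbolic equilibrium with one unstable direction. The trajectories that remain in a small closed neighborhood of it lie on a stable manifold of codimension one [13, Sec. 5.2].

For $|S|\le1$, two trajectories that remain in $\mathcal R_S$ satisfy $X<N$, so their initial points cannot differ in $x$ alone. This shows that zero and the one-peak modes are unstable. It also shows that the closed set of points whose trajectories remain in $\mathcal R_S$ has empty interior.

The flow maps are continuous and open. The preimages of these exceptional sets at $z=0,1,2,\dots$ are therefore nowhere dense. By part (a), their union contains every input that is not attracted to the stable mode. Baire's theorem shows that the basin is dense, which proves Theorem 4(b). ∎

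## V. Conclusion

We have found all stationary modes of the lossy lattice with two identical HSs, in any dimension. They include asymmetric modes, which are stable for weak cubic loss in a gain window that is nonempty for every separation.

At large gain, every input relaxes to a stationary state, and a generic input selects a single mode. Under self-focusing it is the antisymmetric one. Under self-defocusing it is symmetric for odd $L$ and antisymmetric for even $L$. This agrees with the stable high-gain mode found in Ref. [4] for adjacent HSs. It also shows that the arrays with eight and nine intermediate sites, found there to behave similarly, ultimately select opposite parities.

We have not computed the thresholds $g_0$ and $g_1$, or how small $E$ must be in Theorem 3. The cases $\gamma=0$ and $B=0$ are not covered. At moderate gain, Eq. (13) decides linear stability, but the global dynamics, including a proof of existence of the breathers observed in Ref. [4], remains open.
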